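\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}
\newcommand{\s}{\mathscr}
\newcommand{\bb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\Qlb}{\overline{\mathbb Q}_{\ell}}
\newcommand{\Z}{\bb Z}
\newcommand{\Q}{\bb Q}
\newcommand{\C}{\bb C}
\newcommand{\F}{\bb F}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Independence of $\ell$ for direct images of tame perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
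For tame coefficients and outside finitely many characteristics, we remove the properness assumption from Sun's theorem on independence of $\ell$ in the Decomposition Theorem, and we prove it for ordinary as well as perverse cohomology sheaves. The excluded characteristics do not depend on the coefficients, nor on their rank.
\end{abstract}

\section{Introduction}

Let $f:X\to Y$ be a morphism of varieties over a finite field. By a theorem of Gabber \cite{Fuj}, $Rf_*$ and $Rf_!$ preserve compatible systems in the Grothendieck group. Sun \cite[Theorem 3.2]{Sun} proved that for proper $f$ each perverse direct image of a compatible system of intersection complexes is compatible, with supports independent of $\ell$. Together with Zheng's work \cite{Zheng}, this extends to stacks.

Properness makes the direct image pure, so that nothing cancels between its perverse cohomology sheaves. For other morphisms, and for ordinary cohomology sheaves, cancellation does occur. Compatibility in each degree is then a conjecture, stated in the introduction of \cite{Sun}. Illusie \cite{Ill} and Orgogozo \cite{Org} construct stratifications that work for all $\ell$, but do not compare the sheaves on the strata. We prove the conjecture for tame coefficients at almost all primes.

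\begin{thm}\label{T-main}
Let $f:X\to Y$ be any morphism of separated schemes of finite type over $\Z$, and let $U\subset X$ be open and smooth over $\Z$. For all but finitely many primes $p$ the following holds. Let $\F_q$ have characteristic $p$, and let $\{L_i\}$ be a compatible system of tame semisimple mixed lisse sheaves on $U_{\F_q}$. Then for every $n$:

\emph{(i)} the sheaves $R^nf_*\IC(L_i)$ form a compatible system;

\emph{(ii)} the supports occurring in ${}^pR^nf_*\IC(L_i)$ are independent of $i$, and the local systems on each support form a compatible system.

The same holds for $f_!$.
\end{thm}

Theorem \ref{T1} is a version that is uniform in families, and Theorem \ref{T-good} applies at every odd prime of good reduction. Tame sheaves lift to characteristic $0$, but the lifts of two members of a system are different complex local systems, with no known topological relation. So comparison with $\C$ does not even give the equality of dimensions. For $H^0$ of a nodal curve this difficulty is discussed by D'Addezio \cite{DA}.

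We do not prove the whole conjecture: wild sheaves and the excluded primes remain open. The whole conjecture contains the independence of $\ell$ of homological equivalence \cite{vD}.

The proof expresses the relevant cohomology groups as Koszul homology of pure cohomology groups, with respect to divisor classes. In characteristic $0$, the algebra generated by divisor classes and a dual Lefschetz operator acts semisimply, so traces determine this homology. We show that the traces are independent of $\ell$. They reduce to certain numbers attached to nodal curves. Discriminants determine these numbers modulo squares, and an infinite descent removes the ambiguity.

Several ideas are borrowed. The Lefschetz algebra and its traces come from Looijenga--Lunts \cite{LL} and Andr\'e \cite{And}. Reading a discriminant from a characteristic polynomial goes back to Zassenhaus; for Frobenius see \cite{EJ}. Hypersurfaces containing a given cycle are studied in \cite{OS}, and the computation of monodromy by moments is Katz's \cite{Katz2}. Descent on tori is used in this way in work on the section conjecture \cite{HS}. The passage to Koszul homology is modelled on Hochster's formula and on the approximation of equivariant cohomology by GIT quotients.

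\begin{blank}
The following conventions are in force throughout.

\begin{anitem}
The prime $p$ is odd, $\ell\ne p$, and $\F=\ol{\F}_p$. Sheaves are Weil sheaves with coefficients in $\Qlb$. Cohomology is taken over $\F$, and $F$ is the geometric Frobenius. Irrelevant Tate twists are omitted. We shift $\IC(L)$ so that it restricts to $L$, and often omit pullbacks from the notation. The abbreviation ``snc'' means strict normal crossings. A lisse sheaf on a smooth variety is \emph{tame} if it is tame on every curve. Equivalently, it is tame at every divisorial valuation, or along an snc compactification when one exists \cite{KS}.
\end{anitem}

\begin{anitem}\label{facts}
Let $\iota:\Qlb\to\ol{\Q}_{\ell'}$ be a field isomorphism; $\ell=\ell'$ is allowed. Two complexes are \emph{companions} if $\iota$ matches their Frobenius traces. A quantity is \emph{independent of $\ell$} if $\iota$ matches its values on any two companions. We use the following results.

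(a) On a smooth variety, an irreducible lisse sheaf with determinant of finite order is pure of weight $0$. Its traces generate a number field, and it has a unique irreducible companion for each $\iota$. Over a larger number field $E$ the companions form a system of $E_\lambda$-sheaves. In particular the constituents of companions correspond. This is due to Lafforgue, Deligne, Drinfeld and Chin; see \cite[Theorem 2.5]{Sun}.

(b) A pure lisse sheaf on a smooth variety is geometrically semisimple. The eigenvalues of $F$ on its $H^0$ can be read from its $L$-function, so they are independent of $\ell$ \cite{Del2}. Tameness is independent of $\ell$ \cite[9.8]{Del1}.

(c) The six operations, duality, and $\IC$ of pure lisse sheaves preserve companions \cite{Fuj}. For proper $f$ and pure $L$, the constituents of each ${}^pR^nf_*\IC(L)$ and their maximal supports are independent of $\ell$ \cite[Theorem 3.2]{Sun}.
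\end{anitem}

\begin{anitem}\label{curves}
In Sections 2 and 3, varieties are smooth, connected and quasi-projective over $\F$. Each sheaf comes with a model over a finite field, which we enlarge freely.

Let $W$ be pure and lisse on a variety $T$. The Frattini subgroup of its compact monodromy group is open. Hence, by Bertini's theorem for the corresponding cover, a general linear curve section has the same invariants $H^0$ as $T$. By (b), it then has the same invariants for all companions. Blowing up points of $T\times\bb A^2$ first, we obtain such a curve with distinct points above any finite list of points of $T$.
\end{anitem}
\end{blank}

\section{Loop numbers}

In this section we define the numbers to which everything will be reduced, and put them in a normal form.

\begin{defn}
Let $W$ be a pure lisse sheaf on a variety $S$, and let $\phi:T\to S$ be a morphism of varieties. For $t,t'\in T(\F)$, the \emph{transport} along $T$ is the composite
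\[
\Pi:W_{\phi(t)}\to H^0(T,W)\to W_{\phi(t')},
\]
where the first arrow is the $\pi_1(T)$-equivariant projection. For $t=t'$ we call it the \emph{projector of $T$}. If $\phi(t)=\phi(t')$, we call $\Tr(\Pi)$ a \emph{loop number} of $W$.
\end{defn}

Let $C_k$ be the space of $k$ distinct ordered points of $\bb A^1$. The sheaf $W^{\boxtimes k}$ descends to $S^{(k)}=(S^k\times C_k)/\mathfrak S_k$. A tensor product of transports is a transport, and $\Tr(\Pi_1\cdots\Pi_k)=\Tr(\sigma\circ(\Pi_1\otimes\cdots\otimes\Pi_k))$ for a cyclic permutation $\sigma$. So the trace of any composite of transports and permutations is a loop number on some $S^{(k)}$.

\begin{thm}\label{T-loop}
Loop numbers are independent of $\ell$. In particular, so is $\Tr(P_1\cdots P_k)$ for the projectors $P_a$ of subvarieties through a common point.
\end{thm}

The proof ends in Section 3.

\begin{defn}
An \emph{orthogonal system} on $S$ is a family $W=(W_\ell)_{\ell\ne p}$ of lisse sheaves, pure of weight $0$, with rational traces independent of $\ell$, each equipped with a nondegenerate symmetric form. It is \emph{irreducible} if the $W_\ell$ are geometrically irreducible. Let $R\subset\prod_\ell\Qlb$ be the $\Q$-span of the loop numbers of all irreducible orthogonal systems.

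Fix such a system. A family of maps between tensor products of its stalks is \emph{admissible} if it is obtained, by composition, tensor product and rational linear combination, from permutations, the form, its inverse, and transports for the sheaves $W^{\boxtimes k}$.
\end{defn}

\begin{lemma}\label{L-ring}
\emph{(i)} $R$ is a subring of the ring $\bb A_f^p$ of finite adeles prime to $p$.

\emph{(ii)} Admissible scalars belong to $R$.

\emph{(iii)} For $q$ large and $x\in S(\F_q)$, the operator $F_x$ on $W_x$ is admissible.
\end{lemma}

\begin{proof}
(i) Loop numbers multiply under external products. They lie in $\Q_\ell$, since $\mathrm{Gal}(\Qlb/\Q_\ell)$ preserves the geometric isomorphism class of $W_\ell$.

For integrality we may assume that $T$ is a curve and that the constituents of $W|_T$ are geometrically irreducible. An absolutely irreducible compatible system has absolutely irreducible reduction at almost all places (Drinfeld \cite[Appendix E]{Dri}; see also \cite{BGP}). If such a reduction has a geometrically trivial constituent, it has rank one. A geometrically nontrivial system of rank one has a fixed finite geometric order, so almost all its reductions are geometrically nontrivial. Hence, for almost all $\ell$, a $\pi_1(S)$-stable lattice is the direct sum of its intersections with $H^0(T,W)$ and with the complement. So $\Pi$ preserves it.

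(ii) An admissible scalar is a combination of numbers $\pair{u'}{\Pi u}$. Here $\Pi$ is a transport for $W^{\boxtimes2k}$, and $u,u'$ are products of $k$ copies of the inverse form, along two pairings of the factors. The tensor $u$ spans the invariants on a partial diagonal $S^k\subset S^{2k}$. Let $\sigma$ be a permutation taking the second pairing to the first. Then the number is $(\rk W)^k\Tr(\sigma\Pi\Pi')$, with $\Pi'$ a transport along this diagonal.

(iii) On the graph of Frobenius in $S\times S$, the invariants of $W\boxtimes W$ form a line. It is spanned by a section whose value at each rational point $(x,x)$ is $F_x$. The projection of the identity onto this line is $\Tr(F_x)F_x/\rk W$. The mean of $\Tr(F_x)^2$ over $S(\F_q)$ tends to $1$, so some $\Tr(F_x)$ is nonzero. This $F_x$ is admissible, and transport along the graph gives the others.
\end{proof}

\begin{defn}
Let $W$ be an orthogonal system on a neighbourhood of the origin in the $(s,t)$-plane, whose invariants on the axis $t=0$ form a line, spanned by $u$. Let $P$ be the projector of the axis $s=0$. The number $\pair u{Pu}/\pair uu$, computed at the origin, is called an \emph{angle}.
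\end{defn}

\begin{lemma}\label{L-angle}
Let $\theta$ be the loop number of an irreducible orthogonal system $W$ along $T$, and let $r=\dim H^0(T,W)$. Then $r+\theta$ and $r-\theta$ are positive rational multiples of angles.
\end{lemma}

\begin{proof}
The character of a connected \'etale double cover has loop number $-1$ along that cover. Taking the external product with it, we need only treat $r+\theta$.

Put $x=\phi(t)=\phi(t')$ and $W'=W\boxtimes W$. The invariants of $W'$ on the diagonal of $S^2$ are spanned by the identity $u$. Use \ref{curves} to replace the diagonal by a curve $C_0$ with two points above $(x,x)$, and $T\times\{x\}$ by a curve $C_1$ with points above $t$ and $t'$. Glue $C_0$ to $C_1$ at these points, forming two nodes $c,c'$. Let $v\in H^0(C_1,W')$ be the sum of the projections of $u(c)$ and $u(c')$. Then $\pair vv=2(r+\theta)$.

Shrink the nodal curve around its nodes and embed it in $S^2\times\bb A^N$. Near the nodes it lies on a smooth surface $Y$. If $W'$ has nonzero invariants on $Y$, then $u$ extends to $Y$. In that case $\pair vv=4\,\rk W$, a multiple of the angle $1$. So suppose that $H^0(Y,W')=0$.

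Choose a smooth projective $\ol Y\supset Y$ on which the closures of $C_0$ and $C_1$ are smooth and meet only in $c,c'$. Take general sections $g,g_0,g_1$ of a sufficiently ample line bundle, with $g_a$ vanishing on $C_a$. Write $\mathrm{div}\,g_a=C_a+C_a'$. By \ref{curves}, $W'$ has no invariants on $C_a'$. The map $(s,t)=(g_1/g,g_0/g)$ extends to a finite morphism $\ol Y\to\bb P^2$. It is \'etale over the origin, and this fibre lies in $Y$.

Consider the direct image of $W'$ near the origin. Its invariants on the two axes are $H^0(C_0,W')$ and $H^0(C_1,W')$. If $n_a$ is the degree of $C_a$ over its axis, the projection of $u$ is $v/n_1$. So the angle is $\pair vv/(n_0n_1\rk W)$.
\end{proof}

Let $W$ be an orthogonal system on an open subset $U$ of a surface, and let $Z$ be a smooth curve meeting $U$. Call $W$ \emph{cylindrical} at $z\in Z$ if there are coordinates $(s,t)$ with $Z=\{t=0\}$ such that, on the henselization at $z$, each $W_\ell$ is lisse off $s=0$ and is a pullback by $s$. Near such a point, $\IC(W)|_Z$ is the sheaf $j_*(W|_{Z\cap U})$.

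\begin{lemma}\label{L-cyl}
After repeatedly blowing up the point above $z$ on the strict transform of $Z$, the system $W$ becomes cylindrical there.
\end{lemma}

\begin{proof}
The cover $U'\to U$ trivializing one $W_\ell$ modulo the maximal ideal makes all the $W_\ell$ tame, by \ref{facts}(b). The punctured germ of $Z$ lifts to $U'$ after a finite separable extension $\F\{s\}\subset\F\{s'\}$ of henselian rings. After $m$ blow-ups, $t=s^mt'$. For large $m$, an equation of the boundary of $U$ is a unit times a power of $s$, and Hensel's lemma extends the lift to $\F\{s',t'\}[1/s']$. There $W_\ell$ is tame, hence a pullback by $s'$ by Abhyankar's lemma. The maps on $\pi_1$ induced by $s$ and by $s'$ have the same kernel, so $W_\ell$ is a pullback by $s$.
\end{proof}

\section{Discriminants and descent}

In this section we prove that $R=\Q$ and deduce Theorem \ref{T-loop}. First we realize an intersection matrix inside a system with large monodromy.

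\begin{prop}\label{P-cover}
Let $W$ be an irreducible orthogonal system on an open subset $U$ of a smooth projective surface $Y$. Let $Z=\bigcup Z_i$ be an snc divisor of rational curves whose dual graph is a forest. Assume that $U$ meets every $Z_i$ and contains the nodes, and that $W$ is cylindrical at each point of $Z-U$. Let $\nu_i$ be the number of nodes on $Z_i$, and assume that $d_i:=-Z\cdot Z_i\ge\max(1,\nu_i)$. Put
\[
A_i=201d_i+\nu_i,\qquad I_i=H^0(Z_i\cap U,W).
\]
Then there are an irreducible orthogonal system $V$ on a variety $B$, subvarieties $B_J$ through a point $b_0$, indexed by the sets $J$ of components, and linear maps $z_i:I_i\to V_{b_0}$, with the following properties.

\emph{(i)} $\pair{z_iw}{z_iw'}=-2A_i\pair w{w'}$. For $i\ne j$, the number $\pair{z_iw}{z_jw'}$ is $2\pair w{w'}$, computed at $Z_i\cap Z_j$, and is $0$ if this intersection is empty.

\emph{(ii)} The $z_i$ identify $I_J:=\bigoplus_{i\in J}I_i$ with $H^0(B_J,V)$.

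\emph{(iii)} The orthogonal complement $V_J$ of $I_J$ in $V|_{B_J}$ has rank at least $5$, and its geometric monodromy group contains $SO(V_J)$.
\end{prop}

\begin{proof}
\emph{The family.} The curve $Z$ contracts to rational singularities of a projective surface \cite[Theorem 2.3]{Art}. Relative to this contraction, a line bundle with nonnegative (resp.\ positive) degrees on the $Z_i$ is globally generated (resp.\ very ample) \cite[Theorem 12.1]{Lip}. Twist $\s O(-Z)$ by the pullback of a sufficiently ample bundle. We get a very ample $\s L_0$, of degree $d_i$ on $Z_i$, such that each $\s L_0(-Z_J)$ is globally generated; here $Z_J=\bigcup_{i\in J}Z_i$. Put $\s L=\s L_0^{100}$. Sections of $\s L$ and of $\s L^2(-Z_J)$ then take arbitrary values on any subscheme of length at most $100$.

For $b=(a_1,a_2)$ in $\mathbf B=H^0(\s L)\oplus H^0(\s L^2)$, let $Y_b\to Y$ be the double cover
\[
g_b:=y^2+a_1y+a_2=0
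\]
in the total space of $\s L$. Let $\mathbf B_J$ be the subspace where $a_2|_{Z_J}=0$. Let $\chi$ be the sheaf on $Y\times\mathbf B$ given by the quadratic character of $a_1^2-4a_2$, and put $\s W=\IC(W)$ and $\s C=R\mathrm{pr}_{\mathbf B*}(\s W\otimes\chi)$.

The total space of the family is smooth over $Y$ and proper over $\mathbf B$. So $\s C$ is pure and self-dual. By \ref{facts}(c), its traces and its lisse locus are independent of $\ell$. On this locus it is concentrated in degree $2$, by Artin vanishing and duality. Let $B$ be the open subset of the lisse locus where $Y_b$ is smooth and $a_1$ vanishes at no node and on no $Z_i$. Put $V=\s H^2\s C(1)|_B$, with the cup product, and $B_J=B\cap\mathbf B_J$.

\emph{The point $b_0$.} We show that a general $b$ with $a_2|_Z=0$ lies in $B$. Fix $\ell$, and let $\Sigma$ be the singular support of a reduction of $\s W$, pulled back to the total space of $\s L$. It has dimension $3$ \cite{Bei}. It suffices to show that $dg_b\notin\Sigma$ along $Y_b$, for then $Y_b$ is smooth and the family is locally acyclic. Above $Y-Z$ the $1$-jet of $g_b$ is arbitrary, so this holds by a dimension count. Above $Z$ it can fail only where $\partial g_b/\partial y=0$, that is, where $y=a_1=0$. These are finitely many points above $U$, and at them $da_2\ne0$.

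\emph{Proof of} (i). For $b\in B_J$ and $i\in J$, the preimage of $Z_i$ consists of $Z_i'=\{y=0\}$ and its conjugate $Z_i''$. We have $Z_i'\cdot Z_i''=100d_i$, so $(Z_i'-Z_i'')^2=2Z_i^2-400d_i=-2A_i$. Since $W$ is cylindrical, $I_i=H^0(Z_i,\s W)$. Define $z_iw$ as the product of $w$ with the class with supports of $Z_i'-Z_i''$. This is a section of $V$ over $B_J$, and (i) follows.

\emph{Moments.} Let $\tau$ be the trace function of $\s W$. It is bounded, except at finitely many points where it is $O(q^{1/2})$. By irreducibility $\sum_x\tau(x)^2\sim q^2$. For $b\in B_J(\F_q)$ the trace formula gives
\[
\Tr(F_b,V)=\Tr(F,I_J)+G(b)+O(q^{-1/2}),\qquad G(b)=q^{-1}\sum_{x\notin Z_J}\tau(x)\chi_b(x).
\]
As functions on $\mathbf B_J(\F_q)$, any $100$ of these $\chi_b(x)$ are independent, and each takes the values $\pm1$ with probability $(1-q^{-1})/2$. So the moments of $G$ of order at most $100$ tend to those of a standard Gaussian. By H\"older's inequality, restricting to $B_J(\F_q)$ does not change the limits in orders at most $98$.

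We now apply Deligne's theorem on weights. The first moment shows that $H^0(B_J,V)$ and $I_J$ have the same eigenvalues, hence the same dimension. So the complement $V_J$ of the invariants has trace function $G+o(1)$. It follows that $V_J^{\otimes2k}$ has exactly $1\cdot3\cdots(2k-1)$ geometric invariants, for $k\le49$. For $k=44$ this number is at least $44!>4^{88}$, so $\rk V_J\ge5$. In dimension at least $5$, a reductive subgroup of the orthogonal group with the same invariants in the eighth tensor power contains $SO$ \cite[Theorem 1.4]{GT}. This gives (iii). For $J=\emptyset$ it gives the irreducibility of $V$.

\emph{Proof of} (ii). It remains to see that the classes $z_iw$ span the invariants. Let $d=\dim\mathbf B_J$, and take $H_c^{2d+2}$ with coefficients in $\s W\otimes\chi$. The map from $Y\times B_J$ to $Y\times\mathbf B_J$ is injective, since its source has weight $2d+2$ and its kernel has smaller weights. Restriction from $Y\times\mathbf B_J$ to $Z_J\times\mathbf B_J$ is bijective, since $\chi$ has no compactly supported cohomology on $\{x\}\times\mathbf B_J$ for $x\notin Z_J$. So restriction from $Y\times B_J$ to $Z_J\times B_J$ is injective. This means that
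\[
V_b\to H^2(Z_J,\s W\otimes\chi_b)(1)=I_J^\vee
\]
is injective on invariants. This map is the transpose of $\bigoplus z_i$, which proves (ii).
\end{proof}

For an angle $x$, let $\kappa(x)\ge1$ bound the number of blow-ups needed to make its system cylindrical along both axes of $\bb P^1\times\bb P^1$. For a formal product $\mu=x_1\cdots x_k$ of angles, with $k\ge1$, put $\kappa(\mu)=\sum\kappa(x_a)$ and $A_\mu=201\kappa(\mu)+1$. Let $\s P$ be the set of finite sums $\sum\lambda_\mu\mu$ with $\lambda_\mu\in\Q_{>0}$ and $\sum\lambda_\mu A_\mu^2<1$. It is convex. It is closed under products, because $A_{\mu\mu'}\le A_\mu A_{\mu'}$.

\begin{prop}\label{P-square}
If $x\in\s P$, then $1-x=cy^2$ with $c\in\Q_{>0}$ and $y\in R^\times$.
\end{prop}

\begin{proof}
\emph{The surface.} Write $x=\sum\lambda_\mu\mu$. Add one extra term, the angle $1$ of the constant system, with a coefficient so small that the inequality persists. Choose a positive multiple $A_0$ of $201$ such that all $n_\mu=\lambda_\mu A_0A_\mu$ are multiples of $201$. List each $\mu$ with multiplicity $n_\mu$, as $\mu_1,\dots,\mu_n$. Then $d_0=(A_0-n)/201$ is an integer, and $d_0\ge\sum_j\kappa(\mu_j)$.

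Blow up distinct points $(s_j,0)$ of $\bb P^1\times\bb P^1$. Let $Z_j$ be the exceptional curves and $Z_0$ the strict transform of $t=0$. For each factor of $\mu_j$, pull back its system by
\[
(s,t)\mapsto\bigl(g(s),\,h(t/(s-s_j))\bigr),
\]
where $g,h\in PGL_2$ are general subject to $g(s_j)=h(0)=0$, and chosen anew for each factor. This map sends $Z_0$ and $Z_j$ isomorphically onto the two axes, and contracts the other $Z_i$ to points of the lisse locus. Let $W$ be the tensor product of all these pullbacks.

The points of $Z=\bigcup Z_i$ where the various factors fail to be lisse are distinct. They are not nodes, and the corresponding map is \'etale at each. Since $\bb P^1$ is simply connected, the invariants of a tensor product of sheaves on $\bb P^1$ with disjoint ramification are the tensor product of the invariants. Hence $I_0$ is a line, spanned by some $u$. Moreover, the projection $u_j$ of $u$ to $I_j$ satisfies $\pair{u_j}{u_j}=\mu_j\pair uu$.

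At present $Z\cdot Z_i=0$ for all $i$. Make $d_0$ further blow-ups on $Z_0$ and $\kappa(\mu_j)$ on each $Z_j$, away from the nodes, so that $W$ becomes cylindrical. Replace $Z$ by its strict transform. Replace $W$ by its unique geometric constituent with invariants on $Z_0$. By uniqueness and \ref{facts}, this is an irreducible orthogonal system, and the $u_j$ are unchanged. Finally, pull back by a double cover of the $t$-line with general branch points. This preserves irreducibility and produces a second, disjoint copy of $Z$. Let $Z_e$ be the second copy of $Z_0$.

Apply Proposition \ref{P-cover}; its constants are $A_0$ and $A_j=A_{\mu_j}$. Let $l\subset\{1,\dots,n\}$ be the set of indices not coming from the extra term, and write $P_J$ for the projector of $B_J$. Put $z=z_0u$ and $z'=(1-P_l)z$. By (i),
\[
\frac{\pair{z'}{z'}}{\pair zz}=1-\sum_{j\in l}\frac{\mu_j}{A_0A_j}=1-x.
\]
By (ii), $z'$ spans a nondegenerate line. For an extra index $j$ we find $\Tr(P_{\{j\}}P_{l\cup\{0\}})=1/(A_0A_j(1-x))$. So $(1-x)^{-1}\in R$.

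\emph{Discriminants.} Consider nondegenerate lines cut out by admissible orthogonal projectors in tensor powers of $V_{b_0}$. Identify two of them if an admissible isomorphism between them multiplies the form by a positive rational number. The classes form a group of exponent $2$ under tensor product. Write $[M]$ for the class of $\det M$. It is additive in orthogonal sums.

We claim that $[V_J]=0$ if $\rk V_J=2k$ is even. By (iii) and \v Cebotarev's theorem, there are points $b\in B_J(\F_q)$, with $q$ arbitrarily large, such that $\delta=\det(F_b-F_b^{-1},V_J)\ne0$. The number $\delta$ is rational and independent of $\ell$. It is positive, as the eigenvalues of $F_b$ come in conjugate pairs on the unit circle. By Lemma \ref{L-ring}(iii), the skew tensor $F_b-F_b^{-1}$ on $V_{J,b}$ is admissible. Its $k$-th exterior power is an admissible element of $\det V_{J,b}$, whose norm is a positive rational multiple of $\delta$. The character $\det V_J$ has order at most $2$ and is independent of $\ell$. Transport along the cover trivializing it moves this element to $b_0$, which proves the claim.

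If $\rk V_J$ is odd and $J\subset\{0,\dots,n\}$, then $V_J=I_e\oplus V_{J\cup\{e\}}$. So in both cases $[V]+[I_J]=(\rk V_J)[I_e]$. Add these relations for $J=\emptyset$, $\{0\}$, $l$ and $l\cup\{0\}$. The four ranks have even sum, so the lines spanned by $z$ and $z'$ have the same class. Let $\psi$ be an admissible isomorphism between them, with multiplier $c\in\Q_{>0}$. The map $1-P_l$ between the same lines is admissible, so it is $y\psi$ with $y\in R$, by Lemma \ref{L-ring}(ii). Thus $1-x=cy^2$, and $y$ is a unit.
\end{proof}

\begin{prop}\label{P-rational}
$R=\Q$.
\end{prop}

\begin{proof}
Let $\s D$ be the set of $f\in R$ such that $\rho+f$ and $\rho-f$ lie in $\s P$ for some rational $\rho\ge0$. It is convex and symmetric, and it is absorbing by Lemma \ref{L-angle}. It is closed under products, since
\[
2(\rho\rho'\pm ff')=(\rho+f)(\rho'\pm f')+(\rho-f)(\rho'\mp f').
\]
So its gauge is a submultiplicative seminorm on $R$. Let $\hat R$ be the separated completion, a real Banach algebra. Proposition \ref{P-square} for $x=(\rho-f)/(1+\rho)$ gives
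\begin{equation}\label{E-square}
\|f\|<1\quad\Longrightarrow\quad1+f\in\Q_{>0}\cdot(R^\times)^2.
\end{equation}

Choose a prime $D\equiv7\bmod8$ such that $p$ is inert in $E=\Q(\sqrt{-D})$. Then $2$ splits in $E$, the units of $E$ are $\pm1$, and its class number $h$ is odd. Let $T$ be the torus of elements of norm one. Let $T^0\subset T(R)$ consist of the elements whose image in $\hat R\otimes\C$ is $e^{i\theta}$ for some $\theta\in\hat R$. It contains $T(\Q)$. By \eqref{E-square}, for small $f\in R$ it also contains
\[
C(f)=(1+\sqrt{-D}f)/(1-\sqrt{-D}f).
\]

We claim that $T^0=T(\Q)\cdot(T^0)^2$. Suppose first that $z\in T(R)$ is close to $1$. Then $z=w/\bar w$ with $w=(1+z)/2$, and $w\bar w=cy^2$ by \eqref{E-square}. The number $c$ is a local norm from $E$ at $\infty$ and at every $\ell\ne p$. By reciprocity and Hasse's norm theorem, $c=\gamma\bar\gamma$ with $\gamma\in E$. Hence
\[
z=(\gamma/\bar\gamma)\,(w/\gamma y)^2\in T(\Q)\cdot T(R)^2.
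\]
A general $z\in T^0$ is a product of elements close to $1$: take $n$ large and $f$ with $C(f)$ very close to $e^{i\theta/n}$, so that $zC(f)^{-n}$ is close to $1$. Finally, suppose that $z_1\in T(R)$ and that $z_1^2$ maps to $e^{i\theta}$. Then $\epsilon=z_1e^{-i\theta/2}$ satisfies $\epsilon^2=\epsilon\bar\epsilon=1$. So $\epsilon$ is real and equals $\exp(i\pi(1-\epsilon)/2)$, whence $z_1\in T^0$. This proves the claim.

Let $\Gamma\subset T^0$ consist of the elements that are $2^m$-th powers in $T(\Q_\ell)$ for all $m$ and all $\ell\ne p$. We show that $(T^0)^h\subset T(\Q)\Gamma$. By Lemma \ref{L-ring}(i), an element $z\in T^0$ defines a fractional ideal of norm one. So $z^h\in T(\Q)u$, where $u\in T^0$ defines the unit ideal. Write $u=\gamma_mw_m^{2^m}$ with $\gamma_m\in T(\Q)$. The ideal of $w_m$ is principal because $h$ is odd, so we may take it to be the unit ideal. As $p$ is inert, $\gamma_m$ is then a unit everywhere, hence $\pm1$. One sign occurs infinitely often, so $u\in\pm\Gamma$.

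The component at $2$ of every element of $\Gamma$ is trivial, since $T(\Q_2)\simeq\Q_2^\times$. Suppose that $f\in R$ has $f_2=0$. Then $C(af)^h\in\Gamma$ for all small $a\in\Q$. If some $f_\ell\ne0$, letting $|a|_\ell\to\infty$ shows that $-1$ is a $2^m$-th power in $T(\Q_\ell)$ for all $m$, which is false. So $R\to\Q_2$ is injective, and $\Gamma=1$.

Now let $f\in R$ be arbitrary. We have shown that $C(af)^h\in E$ for all small $a\in\Q$. So $\Q[f]$ is finite-dimensional, and the rational function $a\mapsto C(af)^h$, with values in $\Q[f]\otimes E$, takes its values in $E$. Its derivative at $0$ is $2h\sqrt{-D}f$. Hence $f\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-loop}]
Loop numbers are additive and depend only on the geometric sheaf. So we may assume that $W$ is geometrically irreducible, with determinant of finite order. Enlarge $\F_q$ until its trace field $E$ is minimal, and let $d=[E:\Q]$. For each $\ell$, the companions $W_\tau$ indexed by the embeddings $\tau:E\to\Qlb$ are then geometrically distinct. Duality permutes them.

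The sum of the sheaves $W_{\tau_1}\boxtimes\cdots\boxtimes W_{\tau_d}$ over all orderings descends to a sheaf $\widetilde W$ on $S^{(d)}$. It is geometrically irreducible and self-dual, with rational traces. So $\widetilde W\boxtimes\widetilde W$ is an irreducible orthogonal system. Apply Lemma \ref{L-ring} and Proposition \ref{P-rational} to the composite of Frobenius with transport along $T$ in the first coordinate, fixing a point of the second factor where the trace is nonzero. For $n$ large and $x_2,\dots,x_d\in S(\F_{q^n})$, we find that
\[
\sum_{(\tau_1,\dots,\tau_d)}\Tr(F^n\Pi,W_{\tau_1})\prod_{a\ge2}\Tr(F_{x_a},W_{\tau_a})
\]
is rational and independent of $\ell$. For $n$ large, the trace functions of the $W_\tau$ on $S(\F_{q^n})$ are almost orthonormal, hence linearly independent. So each $\Tr(F^n\Pi,W_\tau)$ is independent of $\ell$. This sequence satisfies a linear recurrence with nonzero roots, so the same holds for $n=0$.
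\end{proof}

\section{Lefschetz operators}

In this section we pass from loop numbers to cohomology groups. Let $X$ be smooth and projective over $\F_q$, let $D=\bigcup D_i$ be an snc divisor, and let $L$ be a tame semisimple mixed lisse sheaf on $X-D$. Put $H=H^*(X,\IC(L))$. Fix an ample class $\eta$, and let $\Lambda$ be the dual Lefschetz operator on $H$.

\begin{prop}\label{P-trace}
Assume that $X$ is geometrically connected and $L$ is geometrically irreducible. Let $w$ be a noncommutative polynomial over $\Q$ in $\Lambda$ and divisor classes. Then $\Tr(F^nw,H)$ is independent of $\ell$ for all $n$.
\end{prop}

\begin{proof}
By linear recurrence it suffices to treat large $n$. So we may assume that $n=1$, and that $X-D$ has three rational points $x$ with $\Tr(F_x^{\pm1},L)\ne0$.

Fix $m\ge1$. Put $G=X^m$ and $r=\dim G$. Put $Q=\IC(L)^{\boxtimes m}$ and $Q^\vee=\IC(L^\vee)^{\boxtimes m}$. On $G\times G$ let $\s Q=Q\boxtimes Q^\vee$ and $\s Q^\vee=Q^\vee\boxtimes Q$. Let $\Delta$ be the diagonal and let $\Gamma=\{(\varphi(g),g)\}$, where $\varphi(x_1,\dots,x_m)=(x_2,\dots,x_m,\mathrm{Frob}\,x_1)$. On both, $\s Q$ and $\s Q^\vee$ restrict to $Q\otimes Q^\vee$. Restriction, evaluation and integration give functionals, and hence by duality classes $[\Delta]\in H^{2r}(\s Q)$ and $[\Gamma]^\vee\in H^{2r}(\s Q^\vee)$.

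\emph{Step 1.} Put $N=2r+1$ and $M=G\times G\times\bb P^N$, with hyperplane class $h$. Let $\xi$ be an ample class on $G\times G$. Given very ample classes $A,A'$ on $G$, embed $\Delta$ and $\Gamma$ in $M$ by means of corresponding embeddings $G\to\bb P^N$. Their classes become $\alpha=\sum A^j[\Delta]h^{N-j}$ and $\beta=\sum A'^j[\Gamma]^\vee h^{N-j}$. We claim that
\[
y=\pair\beta{(\xi+h)^{-N}\alpha}
\]
is independent of $\ell$. The inverse here is that of the hard Lefschetz isomorphism.

Choose $PGL_{N+1}$-translates $Z_1,Z_3$ of $\Delta$ and $Z_2,Z_4$ of $\Gamma$. We arrange that $Z_a$ meets $Z_{a+1}$ in one point, with independent tangent spaces, and that there are no other intersections. We place the three intersection points above the points $(x,\dots,x)$, for the three chosen $x$. This is possible because $N>2r$: add the $Z_a$ one at a time, each general through its prescribed point.

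For $d$ large, let $B$ be the space of $N$-tuples of sections of $d(\xi+h)$ whose zero scheme $Y$ is smooth of dimension $2r$ and transversal to the strata defined by $D$. Let $B_a\subset B$ be the locus where $Y\supset Z_a$. A general tuple vanishing on $\bigcup Z_a$ lies in $B$. Indeed, off $\bigcup Z_a$ this is Bertini's theorem. The three intersection points lie in the open stratum, and $\bigcup Z_a$ has embedding dimension $2r$ there. Finally, the conormal bundle of $Z_a$ has rank $r+N$ and meets the conormal bundles of the strata in dimension at most $r$. Since $r+(N-1)<r+N$, no nonzero combination of $N$ general sections meets that intersection.

The groups $H^{2r}(Y,\s Q)$ form a pure lisse sheaf $V$ on $B$. Its traces are independent of $\ell$, by \ref{facts}(c) and purity. As above, $Z_a$ defines sections $z_a$ of $V$ and $z_a^\vee$ of its dual over $B_a$.

The invariants on $B_a$ are spanned by $z_a$ and the image of $H^{2r}(M,\s Q)$. To see this, lift an invariant class to a class of lowest weight on the total space of the family. Above $M-Z_a$ this space is open in a vector bundle, so there the class comes from $M$, by purity. The difference is supported on $Z_a$. Now $H^{2r}_{Z_a}(Y,\s Q)$ is dual to $H^{2r}(G,Q\otimes Q^\vee)$, so it is the line $\mathrm{End}(Q)$, spanned by $z_a$. In the same way, the invariants on $B$ are the image of $H^{2r}(M,\s Q)$.

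Let $P_0$ be the projector of $B$, and let $P_0+P_a$ be that of $B_a$. Put $g_{ab}=\pair{z_a^\vee}{(1-P_0)z_b}$. The Gysin map to $M$ kills the complement of the invariants. Hence, for $a$ even and $b$ odd,
\[
g_{ab}=\epsilon_{ab}-d^{-N}y.
\]
Here $\epsilon_{41}=0$, and the other $\epsilon_{ab}$ are the local terms $\Tr(F_x^{\pm1},L)\ne0$. There is a similar formula for $g_{ba}$. So for $d$ large, $g_{a,a+1}$ and $g_{a+1,a}$ are nonzero. Each $P_a$ then has rank one, and
\[
\frac{\Tr(P_4P_1P_2P_3)}{\Tr(P_1P_2)\Tr(P_3P_4)}=\frac{g_{41}g_{23}}{g_{21}g_{43}}.
\]
By Theorem \ref{T-loop}, $\iota$ matches these numbers for two given companions and all large $d$. The right side is a rational function of $d^{-N}$ with linear coefficient $-y\epsilon_{23}/(\epsilon_{21}\epsilon_{43})$. This proves the claim.

\emph{Step 2.} For $v\in H^{2r+2j}(\s Q)$, let $\psi_j(v)$ be the coefficient of $h^j$ in $(\xi+h)^{-N}(vh^{N-j})$. Let $\psi_j$ be zero in other degrees. The number $y$ is a polynomial in $A$ and $A'$. Taking homogeneous parts and polarizing, we see that $\pair{a[\Gamma]^\vee}{\psi_j(b[\Delta])}$ is independent of $\ell$ for all monomials $a,b$ in divisor classes.

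The operator $\psi_j$ is given by a universal formula on each irreducible $\mathfrak{sl}_2$-module $V_k$ for $\xi$, where $k$ is the highest weight. It vanishes for $k<2j$. On $V_{2j}$ it is $(\delta_{j-1}/\delta_j)\xi^{-2j}$ by Cramer's rule, where $\delta_{-1}=1$ and
\[
\delta_j=\det\binom N{2j-i-i'}_{0\le i,i'\le j}.
\]
These determinants are nonzero, by hard Lefschetz for $\bb P^{2j}\times\bb P^N$.

The $2m$ factors of $G\times G$ give Lefschetz operators $\eta_k$ and an action of $\mathfrak{sl}_2^{2m}$. Thus $\bigoplus_{\mathbf n}\mathrm{End}_{\Q}(V_{\mathbf n})$ acts, where $V_{\mathbf n}=\bigotimes V_{n_k}$ and $n_k\le\dim X$. Let $\mathfrak B$ be the set of its elements $e$ for which all $\pair{a[\Gamma]^\vee}{e(b[\Delta])}$ are independent of $\ell$. It is a bimodule over $\Q[\eta_1,\dots,\eta_{2m}]$, and for reasons of degree it contains the summands with $|\mathbf n|$ odd.

We show that it contains every summand, by descending induction on $|\mathbf n|=2j$. Take $\xi=\sum t_k\eta_k$. On $V_{\mathbf n}$ with $|\mathbf n|=2j$, the operator $\psi_j$ is a nonzero constant times $\prod t_k^{-n_k}$ times the matrix unit from the top to the bottom degree. Varying the $t_k$, we find each of these matrix units in $\mathfrak B$. They generate their summands as bimodules.

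Finally, let $b_k$ be monomials in divisor classes on $X$, and let $e_k$ lie in the algebra generated by $\eta$ and $\Lambda$. Applying $b_1\otimes\cdots\otimes b_m$ and then $e_1\otimes\cdots\otimes e_m$ to $[\Delta]$, and pairing with $[\Gamma]^\vee$, gives the alternating trace of the cyclic composite of $F$ and the $e_kb_k$. The sign $(-1)^{\deg}$ can be absorbed in $e_1$. As $m$ is arbitrary, the proposition follows.
\end{proof}

Call $(X,D)$ a \emph{good pair} if it is the special fibre of a smooth projective scheme over the Witt ring $\mathrm W(\F_q)$ with a relative snc divisor. We fix such a lift, and take $\eta$ to lift too. Up to constant twists of its summands, $L$ extends to the lift. The formation of $\IC(L)$ and of its direct images along unions of strata commutes with specialization, as does their cohomology (SGA 1, XIII; SGA 7, XIII). The complex local system obtained from $L$ is semisimple, because the topological fundamental group has dense image in the tame one.

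\begin{prop}\label{P-torus}
Let $(X,D)$ be a good pair, and let $\s T\to X$ be a torsor under a split torus which extends to the lift. Then the characteristic polynomial of $F$ on each $H^n(\s T,\IC(L))$ is independent of $\ell$.
\end{prop}

\begin{proof}
The sheaf $L$ is a sum of direct images of geometrically irreducible sheaves along extensions of the constant field. So we may assume that Proposition \ref{P-trace} applies. Let $\mathfrak A$ be the free algebra on symbols acting on $H$ as $\eta$, $\Lambda$ and the Chern classes $c_k$ of $\s T$.

The $\mathfrak A$-module $H$ is semisimple. We check this over $\C$. By the Hodge--Lefschetz theorem of Sabbah and Mochizuki \cite[Theorem 6.1.1]{Sab}, \cite{Moc}, the intersection cohomology of a semisimple local system is a polarized graded Lefschetz twistor structure, for a pairing that does not depend on the ample class. Concretely, $H$ has a nondegenerate sesquilinear form $S$ for which all divisor classes, and hence $\Lambda$, are self-adjoint up to sign. Moreover $S(x,Cy)$ is a positive definite Hermitian form, for an invertible $C$ in the algebra generated by $\eta$ and $\Lambda$. The image of $\mathfrak A$ is stable under adjoints for this form, so it is semisimple.

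The grading of $H$ is given by $[\eta,\Lambda]$, and $F_0=q^{-\deg/2}F$ commutes with $\mathfrak A$. By Proposition \ref{P-trace}, the character of $\mathfrak A$ on each generalized eigenspace of $F_0$ is independent of $\ell$. By semisimplicity, so is the isomorphism class of this module.

The $E_2$-page of the Leray spectral sequence of $\s T\to X$ is the Koszul complex of the $c_k$ on $H$. If $L$ has weight $w$, then $E_2^{a,b}$ has weight $w+a+2b$. So the sequence degenerates at $E_3$. The eigenvalues on $E_3$ are determined by the modules above.
\end{proof}

We now reach other cohomology groups through torus torsors. Let $(X,D)$ be a good pair, let $I$ be a set of components of $D$, and let $j$ be the inclusion of the complement of $\bigcup_{i\in I}D_i$. Let $f_i$ be the canonical section of $\s O(D_i)$. For $\mathbf m\in\bb N^I$, define $\pi:A^{\mathbf m}\to X$ by the equations
\[
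x_{i0}x_{i1}\cdots x_{im_i}=f_i\qquad(i\in I),
\]
with $x_{i0}$ in the line bundle $\s O(D_i)$ and the other $x_{ik}$ in $\bb A^1$. Raising one $m_i$ by $1$ replaces $A^{\mathbf m}$ by a chart of the blow-up of $A^{\mathbf m}\times\bb P^1$ along $\{x_{i0}=0\}\times\{0\}$. So $A^{\mathbf m}$ is the complement of some components in a good pair.

\begin{lemma}\label{L-toric}
There are complexes $\s S_{\mathbf k}$ on $X$, for $\mathbf k\in\bb N^I$, with the following properties.

\emph{(i)} For every $\mathbf m$, the direct image $R\pi_*\IC_{A^{\mathbf m}}(L)$ is a successive extension, split over $\F$, in which $\s S_{\mathbf k}$ occurs $\prod_i\binom{m_i}{k_i}$ times.

\emph{(ii)} If all $k_i\ge\rk L$, then $\s S_{\mathbf k}=j_!j^*\IC(L)(-|\mathbf k|)[-|\mathbf k|]$.
\end{lemma}

\begin{proof}
Restrict $\IC_{A^{\mathbf k}}(L)$ to the open set where $x_{ia}\ne1$ for all $i$ and all $a\ge1$, and extend it by zero. Let $\s S_{\mathbf k}$ be the image of this complex under $R\pi_*$.

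(i) Absorbing one coordinate $x_{ia}$ into $x_{i0}$ gives a retraction $\rho$ of $A^{\mathbf m}$ onto the slice $x_{ia}=1$. This slice is transversal to the strata, and it is the variety with $m_i$ lowered by $1$. The Decomposition Theorem \cite{BBD} for the blow-up above gives, over $\F$, a morphism $\rho^*\IC\to\IC$ which is generically the identity. It is therefore the identity on the slice. So it splits the restriction to the slice, and it still does so after extension by zero from any open set pulled back by $\rho$. Apply this to each coordinate in turn.

(ii) Off $\bigcup_ID_i$, the variety $A^{\mathbf k}$ is a trivial $\bb G_m^{|\mathbf k|}$-bundle, and $R\Gamma(\bb G_m,\{1\})=\Qlb(-1)[-1]$. It remains to show that the stalk of $\s S_{\mathbf k}$ vanishes at a point of some $D_i$ with $i\in I$. By specialization we may work over $\C$, and by the K\"unneth formula we may discard the components not passing through the point.

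Scaling the coordinates identifies the stalk of $R\pi_*\IC$ with the stalk of $\IC$ at the origin of the fibre. Let $V$ be the unipotent part of $L$ there. This stalk is computed by the complex $\bigoplus_JN_JV$, where $J$ runs through the sets of coordinate hyperplanes and $N_J$ is the product of their monodromy logarithms \cite{CKS}. Restriction to $x_{ia}=1$ discards the terms with $(i,a)\in J$. So the stalk of $\s S_{\mathbf k}$ is computed by the terms for which $J$ contains every $(i,a)$ with $a\ge1$. The logarithm around each $x_{ia}=0$ is the logarithm $N_i$ around $D_i$. These terms vanish, because $N_i^{k_i}=0$.
\end{proof}

\begin{thm}\label{T-good}
Let $(X,D)$ be a good pair, and let $D',D''$ be unions of disjoint sets of components of $D$. Let $j'':X-D''\to X$ be the inclusion. For every $n$, the characteristic polynomial of $F$ on
\[
H^n_c\bigl(X-D',\,Rj''_*j''^*\IC(L)\bigr)
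\]
is independent of $\ell$.
\end{thm}

\begin{proof}
Apply Lemma \ref{L-toric} to $L^\vee$ and $D''$, and dualize. The matrix of binomial coefficients in (i) is unitriangular. So it suffices to treat the groups $H_c^n(A^{\mathbf m}-\pi^{-1}D',\IC(L))$. These belong to other good pairs and have $D''=\emptyset$. Assuming $D''=\emptyset$, apply the lemma to $L$ and $D'$. It now suffices to treat $H^n(A^{\mathbf m},\IC(L))$.

For each $x_{ia}$ with $a\ge1$, adjoin coordinates $u_{ia},v_{ia}\in\bb A^M$. Let a torus with basis of characters $s_{ia},t_{ia}$ act on $x_{i0},x_{ia},u_{ia},v_{ia}$ with the respective weights
\[
-\textstyle\sum_at_{ia},\qquad t_{ia},\qquad s_{ia},\qquad s_{ia}+t_{ia}.
\]
These weights are the edge vectors of a graph: for each $i$, a cycle with a triangle on all edges but one. So any basis of the character space chosen among them is a basis of the lattice.

Linearize by a generic character inside the cone spanned by the $s_{ia}$ and $s_{ia}+t_{ia}$. The torus then acts freely on the semistable locus $\s T$. The invariant functions are those of $X$, so the quotient $X'$ is projective over $X$. With the preimage of $D$ it is a good pair, since the construction works over the Witt ring. The locus $\s T$ contains all points where no $u_{ia}$ or $v_{ia}$ is zero. Hence $H^n(A^{\mathbf m},\IC(L))=H^n(\s T,\IC(L))$ for $n\le2M-2$. Now apply Proposition \ref{P-torus} to $\s T\to X'$, with $M$ large.
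\end{proof}

\section{The main result}

We recall the terms of \cite[Definition 2.1]{Sun}. Let $E$ be a number field and $I$ a set of embeddings $\sigma_i:E\to\ol\Q_{\ell_i}$. Sheaves are \emph{$(E,I)$-compatible} if their traces at each point are the images of one element of $E$. Complexes are \emph{strongly compatible} if their cohomology sheaves are compatible in each degree. They are \emph{strongly perverse compatible} if, in each perverse degree, the semisimplifications have the same maximal supports and carry compatible local systems on each. Theorem \ref{T-main} is the case $S=\mathrm{Spec}\,\Z$ of the following.

\begin{thm}\label{T1}
Let $S$ be a scheme of finite type over $\Z$, and let $f:X\to Y$ be a morphism of separated $S$-schemes of finite type. Let $U\subset X$ be locally closed and smooth over $S$. There is an integer $N\ge1$ with the following property.

Let $s\in S(\F_q)$ with $q$ prime to $N$, and let $\{L_i\}_I$ be an $(E,I)$-compatible system of tame semisimple mixed lisse sheaves on $U_s$. Then $\{Rf_{s*}\IC(L_i)\}_I$ and $\{Rf_{s!}\IC(L_i)\}_I$ are strongly $(E,I)$-compatible and strongly perverse $(E,I)$-compatible.
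\end{thm}

\begin{proof}
It suffices to prove that the traces on each ordinary and each perverse cohomology sheaf are independent of $\ell$. Indeed, using the automorphisms of $\ol\Q_{\ell_i}$ over $\sigma_i(E)$, these traces then lie in $E$. Moreover, mixed perverse sheaves with compatible traces are perverse compatible \cite[Proposition 2.7]{Sun}. We may assume that $L$ is irreducible, with determinant of finite order.

\emph{Step 1.} We show that, for suitable $N$, the characteristic polynomial of $F$ on each $H^n_c(Y_s,Rf_{s*}\IC(L))$ is independent of $\ell$.

We use induction on the relative dimension of $U$, and noetherian induction on $S$. So we may assume that $S$ is integral and smooth over $\Z[1/2]$, and shrink it freely. Replace $X$ by the closure of $U$. Resolve singularities over the generic point and spread out. We obtain a proper morphism $g:\widetilde X\to X$ which is an isomorphism over a fibrewise dense open $U'\subset U$. We also obtain compactifications $\ol X\to\ol Y$ of $\widetilde X\to Y$, with $\ol X$ smooth and projective over $S$. We arrange that $D=\ol X-U'$ is a relative snc divisor, and that $\ol X-\widetilde X=D'\cup D''$ is a union of components, where $D'$ is the preimage of $\ol Y-Y$.

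Every $s\in S(\F_q)$ lifts to $\mathrm W(\F_q)$, so $(\ol X_s,D_s)$ is a good pair. Theorem \ref{T-good} gives our assertion with $\IC(L)$ replaced by $Rg_*\IC_{\widetilde X_s}(L)$. This complex is pure, so over $\F$ it is the direct sum of its shifted perverse constituents. The characteristic polynomials are therefore products of contributions from these constituents. One constituent is $\IC(L)$. The others are supported on $X_s-U'_s$, and they are independent of $\ell$ by \ref{facts}(c).

To apply induction we need these constituents to be tame on a fixed stratification. After shrinking $S$, partition $X-U'$ into subschemes $X_\alpha$ smooth over $S$, each with a relative snc compactification. By resolution at generic points we may require more: above $X_\alpha$, each stratum of $(\widetilde X,D)$ is partitioned into complements of relative snc divisors in smooth proper $X_\alpha$-schemes. The cohomology sheaves of $\IC_{\widetilde X_s}(L)$ extend to lisse sheaves on the strata over $\mathrm W(\F_q)$. Since the generic characteristic is $0$, Abhyankar's lemma shows that their direct images with compact supports are lisse on each $X_\alpha$ over $\mathrm W(\F_q)$, and tame on $X_{\alpha,s}$ (compare \cite[4.7]{Katz1}). So the remaining constituents are intersection complexes of tame lisse sheaves on the $X_{\alpha,s}$. The induction hypothesis applies to the finitely many $X_\alpha$, and Step 1 follows.

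\emph{Step 2: ordinary cohomology sheaves.} Let $K$ be either direct image. It lies in a range of degrees $[0,a]$ that does not depend on $s$ or $L$. Fix $M$ with $2M>a+1$. For a point $y$ of $Y_s$ over a finite field, put $Y'=(Y_s\times\bb A^M)-\{(y,0)\}$. The excision sequence gives
\[
H^n(K_y)=H_c^{n+1}(Y',K)\qquad(n\le a).
\]
Let $X'=X_s\times_{Y_s}Y'$. For $Rf_*$, the right side is the group of Step 1 for $X'\to Y'$, by smooth base change. For $Rf_!$, it is that group for the identity of $X'$. These data form families over $Y$. So Step 1, with $Y$ as the base, treats all points $y$ with one integer $N$.

\emph{Step 3: perverse cohomology sheaves.} By duality we need only treat $K=Rf_{s!}\IC(L)$. We may assume that $Y\subset\bb A^e_S$. Let $B$ be the space of polynomials $b$ of degree at most $4$ on $\bb A^e$, let $\chi$ be the quadratic character, and put
\[
\Phi(K)=R\mathrm{pr}_{B!}\bigl(K\otimes\chi(b(y))\bigr).
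\]
The double cover $z^2=b(f(x))$ of $X\times B$ is an affine space over $X$. Step 2, applied to the projections to $B$ of this cover and of $X\times B$, shows that each $\s H^n\Phi(K)$ is independent of $\ell$.

For a perverse sheaf $P$, the complex $\Phi(P)$ is generically concentrated in degree $0$. Indeed, a general quartic in $\bb P^e$ is transversal to the extension of $P$ by zero. So on its affine complement the twisted sheaf has the same cohomology with and without supports, and Artin vanishing applies. Hence $\s H^n\Phi(K)=\Phi({}^p\s H^nK)$ on a dense open subset of $B$.

For two companions, let $\tau$ be the difference, under $\iota$, of the trace functions of ${}^p\s H^nK$ on $Y_s(\F_{q^v})$. Regard it as complex-valued. We have shown that $G(b)=\sum_y\tau(y)\chi(b(y))$ vanishes outside a proportion $O(q^{-v})$ of all $b$. Any four of the functions $b\mapsto\chi(b(y))$ are independent, and each is symmetrically distributed. So the mean of $|G|^2$ is at least $\frac23\sum|\tau|^2$, and the mean of $|G|^4$ is at most $3(\sum|\tau|^2)^2$. If $\tau\ne0$, the Cauchy--Schwarz inequality shows that $G\ne0$ on a proportion at least $4/27$. Thus $\tau=0$ for all large $v$, and so for all $v$ by linear recurrence.
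\end{proof}

\begin{remark}
Theorem \ref{T-loop} and Proposition \ref{P-trace} hold in every odd characteristic, without any lifting. The essential use of characteristic $0$ is the semisimplicity of the Lefschetz module in Proposition \ref{P-torus}. This is a statement about one prime $\ell$ at a time, and we do not know how to prove it for pairs that do not lift.
\end{remark}

\end{document}
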